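\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\LL}{\Lambda}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\vpi}{\varpi}
\newcommand{\Nmin}{N^{\rm min}}
\newcommand{\dimv}{\operatorname{\underline{dim}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\End}{\operatorname{End}}
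\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Nested intervals and unipotent cells]
{Nested intervals and the cluster structure of unipotent cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a Weyl group element of a symmetric Kac-Moody group, with
unipotent subgroup $N(w)$ and unipotent cell $N^w$.
Gei{\ss}, Leclerc and Schr\"oer proved that $\C[N(w)]$ and $\C[N^w]$ are
cluster algebras, categorified by modules over a preprojective algebra, and
that the dual semicanonical basis provides bases of these rings containing
the cluster monomials.
We give a short proof of this theorem, in the same generality and from the
same earlier results.
The dual PBW-generators are shown to be cluster variables by counting the
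direct summands of rigid modules attached to nested intervals, without
computing any mutation.
The basis comes from counting equations, and the cell is treated by a single
Gaussian decomposition.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\parskip2mm


\section{Introduction}


\subsection{}
Let $Q$ be a finite connected quiver without oriented cycles, with vertices
$1,\ldots,n$.
It determines a preprojective algebra $\LL$ and a symmetric Kac-Moody Lie
algebra $\g$.
For each element $w$ of the Weyl group, Buan, Iyama, Reiten and Scott
\cite{BIRS} defined a Frobenius category $\CC_w$ of $\LL$-modules and
developed its mutation theory.
They conjectured that $\CC_w$ models a cluster algebra structure on the
coordinate ring of the unipotent cell $N^w$.

Gei{\ss}, Leclerc and Schr\"oer proved the conjecture in
\cite[Theorems 3.1--3.3]{GLS3}.
They also showed that, before the coefficients are inverted, the cluster
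algebra is the polynomial ring $\C[N(w)]$, and that this ring is spanned by a
part of the dual semicanonical basis.
The purpose of this article is to give a simpler proof of all three theorems.
They are restated in Section~\ref{main}.

\subsection{}
Apart from standard Lie theory, we rely on Lusztig's construction of the
semicanonical basis, Crawley-Boevey's formula for $\Ext^1$, the
multiplication formulas of \cite{GLS1,GLS2}, and the properties of $\CC_w$
established in \cite{BIRS}.
All of these are also prerequisites of \cite{GLS3}.
No result of \cite{GLS3} is assumed.

A reduced expression of $w$ yields a chain
$0 = I_0 \subset I_1 \subset \cdots \subset I_r$ of modules in $\CC_w$, with
factors $M_k = I_k/I_{k-1}$.
There are three substantial things to prove.

\begin{itemize}
\item[(a)]
\emph{Each $M_k$ can be reached by mutations.}
In \cite[Sections 10--13]{GLS3} this is done by showing that an endomorphism
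algebra is quasi-hereditary, deriving a mutation rule for $\Delta$-dimension
vectors, and following a quiver through an explicit mutation sequence.
We observe that nested subquotients of the chain have no extensions and are
linearly independent in the split Grothendieck group.
So a maximal nested family gives a maximal rigid module, and changing one
member of the family changes at most one summand.
Such a change can only be a mutation (Section~\ref{intervals}).

\item[(b)]
\emph{Enough components of the nilpotent varieties lie generically in
$\CC_w$.}
In \cite[Section 14]{GLS3} these varieties are compared, through a bundle
construction, with module varieties of the quasi-hereditary algebra.
We only need a lower bound for a dimension, and Krull's principal ideal
theorem provides it (Section~\ref{components}).

\item[(c)]
\emph{The cell $N^w$ is isomorphic to a principal open subset of $N(w)$.}
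In \cite[Section 8]{GLS3} this depends on a Kac-Moody version of the twist
automorphism of \cite{BZ}.
We write down the inverse of the projection $N^w \to N(w)$ directly
(Section~\ref{cell}).
\end{itemize}

\subsection{Earlier work}
The modules $M_k$ and the sets $\LL^\ba$ used below appear in \cite{GLS3};
for the $M_k$ see also \cite{AIRT}.
Several short arguments are adapted from \cite{GLS3} and are given in full:
Proposition~\ref{minors}, Lemma~\ref{layers}(i), Proposition~\ref{pbw} and
the proof of Theorem~\ref{thmA}.
Lemma~\ref{weyl} belongs to the circle of ideas of \cite{BK,BKT}, where
Hom-dimensions and torsion classes are related to Weyl chambers.

Maximal chains of intervals are familiar in this subject.
They are the permutations $\Xi_N$ of Goodearl and Yakimov \cite{GY1,GY2}, and
they underlie the chains of $i$-boxes of Kashiwara, Kim, Oh and Park
\cite{KKOP}.
Lemma~\ref{nested} is an additive counterpart of the commutation of $i$-boxes.
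See \cite{Co} for an additive categorification of these chains, and
\cite{CQW} for their relation to the seeds of Shen and Weng \cite{SW}.
The approaches of \cite{GY1,GY2,SW} work in symmetrizable type.
They establish an exchange relation for each elementary move, and they do not
treat the semicanonical basis.
What seems to be new here is that a count of summands makes all exchange
relations and exchange matrices along the way unnecessary.

Finer results on irreducible components, which identify their labels with
Lusztig data, can be found in \cite{BKT,Ji}.
Our argument for (b) is an elementary variant of the dimension count for
torsion pairs in \cite{BKT}.
The argument for (c) is a form of the product decomposition of Kazhdan and
Lusztig \cite[Appendix]{KL}.

\subsection{Notation}
The ground field is $\C$.
Modules are nilpotent and finite-dimensional, except for the injective
modules $\hI_j$ and their quotients.
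We abbreviate $\hom(X,Y) := \dim\Hom_\LL(X,Y)$ and
$\ext(X,Y) := \dim\Ext^1_\LL(X,Y)$.
The direct summands of finite direct sums of copies of $X$ form the category
$\add(X)$, and $\Sigma(X)$ counts its indecomposable objects up to
isomorphism.
Divided powers are written $x^{(m)} := x^m/m!$.
Cluster algebras are as in \cite{FZ}, of geometric type.
The coefficients are part of every cluster, and are not inverted unless we
say so.


\section{Definitions and known results}


\subsection{Unipotent groups and dual PBW-bases}\label{unipotent}
Write $\g = \n_- \oplus \h \oplus \n$, with Chevalley generators $e_i,f_i$,
simple roots $\alpha_i$, fundamental weights $\vpi_i$ and Weyl group $W$.
The standard $W$-invariant form on $\h^*$ satisfies
$(\alpha_i,\alpha_i) = 2$ and $(\vpi_j,\alpha_i) = \delta_{ij}$.
Let $N$ be the pro-unipotent group attached to $\n$, and put $U := U(\n)$.
Then $\C[N]$ is the graded dual of $U$.

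For $v \in W$ let $\n(v)$ be the sum of the root spaces $\n_\alpha$ with
$v(\alpha) < 0$, and let $\n'(v)$ be the sum of the remaining root spaces of
$\n$.
These subalgebras define subgroups $N(v)$ and $N'(v)$, and multiplication
$N(v) \times N'(v) \to N$ is bijective \cite[Lemma 6.1.2]{Ku}.
Let $\pi_v\colon N \to N(v)$ be the first projection.
The ring $\C[N]^{N'(v)}$ of invariants under right translation consists of
the linear forms vanishing on $U\n'(v)$.

From now on we fix a reduced expression $\ii = (i_r,\ldots,i_1)$ of $w$, and
set
\[
w_k := s_{i_k} \cdots s_{i_1}, \qquad \beta_k := w_{k-1}^{-1}(\alpha_{i_k}).
\]
The positive roots which $w_k$ makes negative are the real roots
$\beta_1,\ldots,\beta_k$.
Choose a basis $p_1,p_2,\ldots$ of $\n$ consisting of root vectors, with
$p_k \in \n_{\beta_k}$ for $k \le r$.
The ordered products $p_1^{(m_1)}p_2^{(m_2)}\cdots$ form a basis of $U$, and
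the dual basis consists of the monomials
$(p_1^*)^{m_1}(p_2^*)^{m_2}\cdots$.
The $p_l$ with $l > k$ span the subalgebra $\n'(w_k)$, so $U\n'(w_k)$ is
spanned by the ordered products which involve one of them.
Therefore
\begin{equation}\label{inv}
\C[N]^{N'(w_k)} = \C[p_1^*,\ldots,p_k^*].
\end{equation}
In particular, restriction is an isomorphism
$\C[N]^{N'(w)} \to \C[N(w)]$.
Its inverse is pullback along $\pi_w$, so $\pi_w$ is a morphism.

\subsection{Generalized minors}\label{defminors}
Let $L(\vpi_j)$ be the irreducible $\g$-module with highest weight vector
$u_{\vpi_j}$.
For $u \in L(\vpi_j)$ let $c_u \in \C[N]$ send $x \in U$ to the coefficient
of $u_{\vpi_j}$ in $xu$.
By the presentation of integrable highest weight modules
\cite[Corollary 10.4]{Ka}, the map $u \mapsto c_u$ identifies $L(\vpi_j)$
with the forms in $\C[N]$ vanishing on
\begin{equation}\label{ideal}
e_j^2U + \sum_{l \neq j} e_lU.
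\end{equation}
For $\mu \in W\vpi_j$ the weight space $L(\vpi_j)_\mu$ is spanned by an
extremal vector $u_\mu$, normalized as follows.
If $\mu = v(\vpi_j)$ and $s_iv$ is longer than $v$, then
$b := (\mu,\alpha_i) \ge 0$ and
\begin{equation}\label{extremal}
e_iu_\mu = 0, \qquad u_{s_i(\mu)} = f_i^{(b)}u_\mu, \qquad
e_i^{(b)}u_{s_i(\mu)} = u_\mu.
\end{equation}
The function $D_{\vpi_j,\mu} := c_{u_\mu}$ is a \emph{generalized minor}.

\subsection{Preprojective algebras and semicanonical bases}\label{semican}
The double quiver $\overline{Q}$ has an opposite arrow $a^*$ for each arrow
$a$ of $Q$, and $\LL := \C\overline{Q}/(\sum_a (a^*a - aa^*))$.
Let $S_j$ be the simple module at the vertex $j$, and let $\hI_j$ be its
injective hull among the locally nilpotent modules.
We put dimension vectors into the root lattice by $\dimv S_j = \alpha_j$.
Thus $\hom(X,\hI_j) = (\vpi_j,\dimv X)$.
Crawley-Boevey's formula \cite[Lemma 1]{CB} reads
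\begin{equation}\label{cb}
\ext(X,Y) = \hom(X,Y) + \hom(Y,X) - (\dimv X,\dimv Y).
\end{equation}
In particular $\ext(X,Y) = \ext(Y,X)$, which we use freely.
A module $X$ is \emph{rigid} if $\ext(X,X) = 0$.

Let $\LL_d$ be the variety of nilpotent modules with dimension vector $d$,
with its base change group $\GL_d$.
Lusztig \cite{Lu1,Lu2} proved the following.
The variety $\LL_d$ has pure dimension $\dim \GL_d - (d,d)/2$.
The elements of $U$ of degree $d$ can be realized as $\GL_d$-invariant
constructible functions on $\LL_d$, in such a way that
$e_i^{(c)}(S_i^c) = 1$ and
\begin{equation}\label{conv}
(xy)(X) = \int_{Y \subseteq X} x(Y)\,y(X/Y).
\end{equation}
Here one integrates over submodules with respect to the Euler characteristic.
Define $\delta_X \in \C[N]$ by $\delta_X(x) := x(X)$.
On a dense open subset of an irreducible component $Z$ of $\LL_d$, the map
$X \mapsto \delta_X$ has a constant value $\rho_Z$.
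The $\rho_Z$, indexed by all components of all $\LL_d$, form the
\emph{dual semicanonical basis} $\cS^*$ of $\C[N]$.

By \eqref{cb} the orbit of $X$ has codimension $\ext(X,X)/2$.
So the orbit of a rigid module is dense in a component, and non-isomorphic
rigid modules $X$ give distinct elements $\delta_X$ of $\cS^*$.

\begin{Thm}[{\cite{GLS1}, \cite[Theorem 2]{GLS2}}]\label{mult}
For all modules $X,Y$ we have $\delta_X\delta_Y = \delta_{X \oplus Y}$.
If $\ext(X,Y) = 1$, and $E',E''$ are the middle terms of the non-split
extensions in the two directions, then
$\delta_X\delta_Y = \delta_{E'} + \delta_{E''}$.
\end{Thm}

\subsection{The category $\CC_w$}\label{category}
Say that a module has \emph{type} $(j_1,\ldots,j_t)$ if it has a filtration
whose factors, from bottom to top, lie in
$\add(S_{j_1}),\ldots,\add(S_{j_t})$.
This property passes to direct sums and to quotients.
The module $\hI_j$ has a largest submodule
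$\soc_{(j_1,\ldots,j_t)}(\hI_j)$ of this type.
It is the last term of the chain $0 = X_0 \subseteq \cdots \subseteq X_t$ in
which $X_p/X_{p-1}$ is the $S_{j_p}$-isotypic part of the socle of
$\hI_j/X_{p-1}$.
For $0 \le k \le r$ put
\[
I_{k,j} := \soc_{(i_k,\ldots,i_1)}(\hI_j), \qquad
I_k := I_{k,1} \oplus \cdots \oplus I_{k,n}.
\]
For $k \ge 1$ we have $I_{k-1,j} \subseteq I_{k,j}$, with equality if
$j \neq i_k$.
Define
\[
V_k := I_{k,i_k}, \qquad M_k := I_k/I_{k-1}, \qquad
V_\ii := \bigoplus_{k=1}^r V_k, \qquad M_\ii := \bigoplus_{k=1}^r M_k.
\]
Then $\add(V_\ii) = \add(I_1 \oplus \cdots \oplus I_r)$.
Let $\CC_k$ consist of all quotients of modules in
$\add(V_1 \oplus \cdots \oplus V_k)$, and put $\CC_w := \CC_r$.
The modules in $\CC_k$ have type $(i_k,\ldots,i_1)$, so
\begin{equation}\label{into}
\Hom_\LL(X,I_{k,j}) = \Hom_\LL(X,\hI_j) \qquad (X \in \CC_k).
\end{equation}

A rigid module $T \in \CC_w$ is \emph{maximal rigid} if every $X \in \CC_w$
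with $T \oplus X$ rigid lies in $\add(T)$.
Suppose that $T$ is also basic, with indecomposable summands $T_l$.
Let $b_{lk}$ be the number of arrows $k \to l$ minus the number of arrows
$l \to k$ in the quiver of $\End_\LL(T)^{\rm op}$.
The columns of $(b_{lk})$ with $T_k \notin \add(I_r)$ form the matrix
$B(T)^\circ$.

\begin{Thm}[{\cite[Sections II.1, III.2, III.3]{BIRS}}]\label{birs}
The following hold:
\begin{itemize}
\item[(i)]
The category $\CC_w$ depends only on $w$ and is closed under extensions.
It is a Frobenius category whose projective-injective objects form
$\add(I_r)$.

\item[(ii)]
The module $V_\ii$ is basic and maximal rigid, with indecomposable summands
$V_1,\ldots,V_r$.
Each rigid $T \in \CC_w$ satisfies $\Sigma(T) \le r$, with equality if and
only if $T$ is maximal rigid.

\item[(iii)]
Let $T$ be basic and maximal rigid, and let $T_k \notin \add(I_r)$.
There is a unique indecomposable $T_k^* \not\cong T_k$ such that
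$\mu_k(T) := T_k^* \oplus T/T_k$ is maximal rigid.
We have $\ext(T_k,T_k^*) = 1$, and the two non-split extensions have middle
terms $\bigoplus_{b_{lk}>0} T_l^{b_{lk}}$ and
$\bigoplus_{b_{lk}<0} T_l^{-b_{lk}}$.
The matrix $B(\mu_k(T))^\circ$ is the Fomin-Zelevinsky mutation of
$B(T)^\circ$ at $k$.
\end{itemize}
\end{Thm}

(In \cite{BIRS} the dual category is used.
The Dynkin case reduces to the non-Dynkin case by enlarging $Q$, which does
not change $V_\ii$.)
Part (i), applied to $w_k$, gives
\begin{equation}\label{proj}
\ext(I_k,X) = 0 \qquad (X \in \CC_k).
\end{equation}
One calls $\mu_k(T)$ a \emph{mutation} of $T$.
A module is \emph{$T$-reachable} if it lies in $\add(R)$ for some $R$
obtained from $T$ by a finite sequence of mutations.

\subsection{Kac-Moody groups}\label{groups}
Let $G$ be the minimal Kac-Moody group of $\g$, with negative Borel subgroup
$B_-$.
Put $\Nmin := N \cap G$, and choose representatives $\dot v \in G$ of the
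elements $v \in W$.
The \emph{unipotent cell} of $w$ is $N^w := \Nmin \cap B_-\dot wB_-$.
The following standard facts \cite[Sections 5.2, 6.2, 7.4]{Ku} are needed
only in Section~\ref{cell}.
\begin{itemize}
\item[(G1)]
$G$ is an ind-group, and the inclusions $N(v) \to G$ and $\Nmin \to N$ are
morphisms.

\item[(G2)]
$G$ is the disjoint union of the sets $B_-\dot v\Nmin$ with $v \in W$.
The set $G_0 := B_-\Nmin$ is open.
Each $g \in G_0$ lies in $B_-[g]_+$ for a unique $[g]_+ \in \Nmin$, and
$g \mapsto [g]_+$ is a morphism.

\item[(G3)]
$\dot wN'(w)\dot w^{-1} = N'(w^{-1})$ and
$B_-\dot wB_- = B_-N(w^{-1})\dot w$.
\end{itemize}


\section{Main results}\label{main}


The statements of this section are due to Gei{\ss}, Leclerc and Schr\"oer
\cite{GLS3}.

\subsection{The cluster algebra as a subalgebra of $\C[N]$}
Let $T = T_1 \oplus \cdots \oplus T_r$ be basic and maximal rigid.
Write $\cA(\CC_w,T)$ for the cluster algebra with initial seed
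$((y_1,\ldots,y_r),B(T)^\circ)$.
Let $\RR(\CC_w,T)$ be the subalgebra of $\C[N]$ generated by the $\delta_X$
for all $T$-reachable $X$.

\begin{Thm}\label{thmA}
The assignment $y_k \mapsto \delta_{T_k}$ extends uniquely to an isomorphism
$\cA(\CC_w,T) \to \RR(\CC_w,T)$.
The clusters correspond to the tuples $(\delta_{R_1},\ldots,\delta_{R_r})$
with $R$ obtained from $T$ by mutations.
The cluster monomials correspond to the $\delta_X$ with $X$ a $T$-reachable
module, and they all lie in $\cS^*$.
\end{Thm}

\subsection{Two bases}
Put $\RR(\CC_w) := \RR(\CC_w,V_\ii)$.

\begin{Thm}\label{thmB}
The following hold:
\begin{itemize}
\item[(i)]
The functions $\delta_{M_1},\ldots,\delta_{M_r}$ are algebraically
independent, and
\[
\RR(\CC_w) = \C[\delta_{M_1},\ldots,\delta_{M_r}]
= \Span\{\delta_X \mid X \in \CC_w\} = \C[N]^{N'(w)}.
\]

\item[(ii)]
The $\delta_M$ with $M \in \add(M_\ii)$ form a basis of $\RR(\CC_w)$.

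\item[(iii)]
The set $\cS_w^* := \cS^* \cap \RR(\CC_w)$ is a basis of $\RR(\CC_w)$, and
every cluster monomial belongs to it.
\end{itemize}
\end{Thm}

\subsection{Unipotent subgroups and cells}
The coefficients of $\RR(\CC_w)$ are the $\delta_{I_{r,j}}$ with $j$
occurring in $\ii$.
Inverting them gives a cluster algebra $\widetilde{\RR}(\CC_w)$, and setting
them equal to $1$ gives an algebra $\underline{\RR}(\CC_w)$.

\begin{Thm}\label{thmC}
Restriction of functions induces isomorphisms
\[
\RR(\CC_w) \cong \C[N(w)] \qquad\text{and}\qquad
\widetilde{\RR}(\CC_w) \cong \C[N^w].
\]
So both coordinate rings are cluster algebras.
An initial seed consists of $B(V_\ii)^\circ$ and the generalized minors
$\delta_{V_k} = D_{\vpi_{i_k},w_k^{-1}(\vpi_{i_k})}$, $1 \le k \le r$.
\end{Thm}

\begin{Cor}\label{corD}
As a module over the polynomial ring in the coefficients, $\RR(\CC_w)$ has a
basis $\cB$ whose products with the monomials in the coefficients form
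$\cS_w^*$.
Hence the products of $\cB$ with the Laurent monomials in the coefficients
form a basis of $\C[N^w]$, and the image of $\cB$ is a basis of
$\underline{\RR}(\CC_w)$.
Both bases contain all cluster monomials.
\end{Cor}


\section{The modules $I_k$ and $M_k$}


\subsection{Minors as evaluation functions}
Let $X$ be a module, let $i$ be a vertex, and put $c := \hom(X,S_i)$.
Exactly one submodule $Y$ of $X$ has $\dimv X/Y = c\alpha_i$, namely the
common kernel of all maps $X \to S_i$.
So \eqref{conv} gives
\begin{equation}\label{top}
\delta_X(xe_i^{(c)}) = \delta_Y(x) \qquad (x \in U).
\end{equation}
By induction on the dimension it follows that $\delta_X \neq 0$ for every
$X$.

\begin{Prop}\label{minors}
We have $\dimv I_{k,j} = \vpi_j - w_k^{-1}(\vpi_j)$ and
$\delta_{I_{k,j}} = D_{\vpi_j,w_k^{-1}(\vpi_j)}$.
\end{Prop}

\begin{proof}
For a reduced word $(j_1,\ldots,j_t)$ put
$X := \soc_{(j_1,\ldots,j_t)}(\hI_j)$ and
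$\mu := s_{j_t} \cdots s_{j_1}(\vpi_j)$.
We show by induction on $t$ that $\dimv X = \vpi_j - \mu$ and
$\delta_X = D_{\vpi_j,\mu}$.
This is clear for $t = 0$.
Assume it for $(j_1,\ldots,j_t)$, let $(j_1,\ldots,j_t,i)$ be reduced, and
let $X' \supseteq X$ be the module attached to the longer word.

Since $e_iu_\mu = 0$, the form $\delta_X$ vanishes on $Ue_i$.
So $\hom(X,S_i) = 0$ by \eqref{top}.
Apply $\Hom_\LL(S_i,-)$ to $0 \to X \to \hI_j \to \hI_j/X \to 0$ and use
\eqref{cb}:
\[
\hom(S_i,\hI_j/X) = (\vpi_j,\alpha_i) - \hom(S_i,X) + \ext(S_i,X)
= (\mu,\alpha_i) =: b.
\]
Thus $X'/X \cong S_i^b$ and $\dimv X' = \vpi_j - s_i(\mu)$.

The module $X' \subseteq \hI_j$ contains neither $S_j^2$ nor any $S_l$ with
$l \neq j$, so $\delta_{X'}$ vanishes on \eqref{ideal}.
In view of its degree, it is a multiple of $D_{\vpi_j,s_i(\mu)}$.
Since $\hom(X,S_i) = 0$ we have $\hom(X',S_i) = b$.
Now \eqref{top} and \eqref{extremal} give
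\[
\delta_{X'}(xe_i^{(b)}) = \delta_X(x) = D_{\vpi_j,s_i(\mu)}(xe_i^{(b)})
\qquad (x \in U),
\]
so the scalar is $1$.
\end{proof}

\subsection{Dimension vectors and homomorphisms}

\begin{Lem}\label{weyl}
For $X \in \CC_k$ we have
$w_k(\dimv X) = -\sum_{j} \hom(I_{k,j},X)\,\alpha_j$.
\end{Lem}

\begin{proof}
Put $d := \dimv X$.
By Proposition~\ref{minors} the coefficient of $\alpha_j$ in $w_k(d)$ is
\[
(w_k^{-1}(\vpi_j),d) = (\vpi_j,d) - (\dimv I_{k,j},d).
\]
We have $(\vpi_j,d) = \hom(X,I_{k,j})$ by \eqref{into}.
By \eqref{cb} and \eqref{proj} we have
$(\dimv I_{k,j},d) = \hom(X,I_{k,j}) + \hom(I_{k,j},X)$.
\end{proof}

\begin{Lem}\label{layers}
The following hold:
\begin{itemize}
\item[(i)]
If $X \in \CC_a$ and $a \le b$, then $\hom(X,I_b/I_a) = 0$.
In particular, $\hom(I_k,M_l) = \hom(M_k,M_l) = 0$ for $k < l$.

\item[(ii)]
We have $\dimv M_k = \beta_k$ and $\hom(I_k,M_k) = \hom(M_k,M_k) = 1$.
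\end{itemize}
\end{Lem}

\begin{proof}
By \eqref{proj} any map $X \to I_b/I_a$ lifts to $I_b$, and by \eqref{into}
the lift has its image in $I_a$.
This proves (i).
Proposition~\ref{minors} gives
$\dimv M_k = w_{k-1}^{-1}(\vpi_{i_k} - s_{i_k}(\vpi_{i_k})) = \beta_k$.
As $w_k(\beta_k) = -\alpha_{i_k}$, Lemma~\ref{weyl} shows that
$\hom(I_k,M_k) = 1$.
Finally, $\End_\LL(M_k)$ embeds into $\Hom_\LL(I_k,M_k)$.
\end{proof}

\subsection{The dual PBW-generators}

\begin{Prop}\label{pbw}
If $X \in \CC_k$, then $\delta_X \in \C[p_1^*,\ldots,p_k^*]$.
Moreover, $\delta_{M_k}$ is a non-zero multiple of $p_k^*$.
\end{Prop}

\begin{proof}
Let $\alpha$ be a positive root with $w_k(\alpha) > 0$.
All quotients of $X$ lie in $\CC_k$, so by Lemma~\ref{weyl} none of them has
dimension vector $\alpha$.
By \eqref{conv} the form $\delta_X$ vanishes on $U\n_\alpha$.
Hence it vanishes on $U\n'(w_k)$, and \eqref{inv} gives the first claim.

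The element $w_{k-1}$ sends $\beta_1,\ldots,\beta_{k-1}$ to negative roots
and $\beta_k$ to $\alpha_{i_k}$.
So $\beta_k \notin \N\beta_1 + \cdots + \N\beta_{k-1}$, and $p_k^*$ is the
only monomial of degree $\beta_k$ in $p_1^*,\ldots,p_k^*$.
Since $\delta_{M_k}$ is non-zero of degree $\beta_k$, the second claim
follows.
\end{proof}


\section{Rigid modules associated to nested intervals}\label{intervals}


\subsection{Counting summands}
An \emph{interval} is a set $J = \{a+1,\ldots,b\}$ with $0 \le a < b \le r$.
We attach to it the module $I_J := I_b/I_a$, which lies in $\CC_b$.
For example, $I_{\{k\}} = M_k$.

\begin{Lem}\label{nested}
Let $J_1 \subsetneq \cdots \subsetneq J_m$ be intervals.
Then $T := I_{J_1} \oplus \cdots \oplus I_{J_m}$ is rigid, and
$\Sigma(T) \ge m$.
\end{Lem}

\begin{proof}
For $a \le a' < b' \le b$ consider the exact sequence
\[
\Hom_\LL(I_a,I_{b'}/I_{a'}) \to \Ext^1_\LL(I_b/I_a,I_{b'}/I_{a'}) \to
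\Ext^1_\LL(I_b,I_{b'}/I_{a'}).
\]
The left term is zero by Lemma~\ref{layers}(i), and the right term is zero by
\eqref{proj}.
As $\ext$ is symmetric, $T$ is rigid.

Put $h(X) := (\hom(I_k,X))_{1 \le k \le r} \in \Z^r$.
By Lemma~\ref{layers} the vectors $h(M_1),\ldots,h(M_r)$ form a unitriangular
matrix.
Since $\ext(I_k,I_a) = 0$ for all $k$ and $a$, we have
$h(I_b/I_a) = h(I_b) - h(I_a)$, and therefore
$h(I_J) = \sum_{l \in J} h(M_l)$.
So $h(I_{J_1}),\ldots,h(I_{J_m})$ are linearly independent.
They lie in the span of the vectors $h(X)$, where $X$ runs through the
indecomposable summands of $T$.
Hence $\Sigma(T) \ge m$.
\end{proof}

\subsection{Reachability}

\begin{Prop}\label{reach}
Each $M_k$ is $V_\ii$-reachable.
\end{Prop}

\begin{proof}
A \emph{flag} in an interval $J$ is a chain of intervals
$J_1 \subset \cdots \subset J_m = J$ with $|J_p| = p$.
Call two flags \emph{adjacent} if they differ in exactly one member.
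We claim that any two flags in $J$ are joined by a sequence of adjacent ones.
Let $m \ge 2$.
There are two choices for $J_{m-1}$, and flags with the same choice are
joined by induction.
Remove both end points from $J$ and take a flag in what remains (the empty
chain if $m = 2$).
Its two extensions to flags in $J$ are adjacent, and they realize both
choices.
This proves the claim.

For a flag $F = (J_p)$ in $\{1,\ldots,r\}$, let $T_F$ be the basic module
with the same indecomposable summands as $\bigoplus_p I_{J_p}$.
It is maximal rigid by Lemma~\ref{nested} and Theorem~\ref{birs}(ii).
Adjacent flags $F,F'$ share $r-1$ intervals, so by Lemma~\ref{nested} the
modules $T_F$ and $T_{F'}$ share at least $r-1$ indecomposable summands.
The summands of $I_r$ occur in both.
By the uniqueness in Theorem~\ref{birs}(iii), the module $T_{F'}$ is
isomorphic to $T_F$ or to a mutation of $T_F$.

The flag with $J_p = \{1,\ldots,p\}$ gives $V_\ii$.
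Any flag with $J_1 = \{k\}$ gives a module having $M_k$ as a summand.
\end{proof}

\subsection{Example}
Let $Q$ be of type $\mathbb{A}_2$, and let $\ii = (1,2,1)$.
Then $M_1 = S_1$, $M_2 = \hI_2$, $M_3 = S_2$, and
\[
I_{\{1,2\}} = S_1 \oplus \hI_2, \qquad
I_{\{2,3\}} = S_2 \oplus \hI_2, \qquad
I_{\{1,2,3\}} = \hI_1 \oplus \hI_2.
\]
The two flags through $\{1,2\}$ give $V_\ii = S_1 \oplus \hI_2 \oplus \hI_1$.
The two flags through $\{2,3\}$ give its mutation
$S_2 \oplus \hI_2 \oplus \hI_1$.


\section{Irreducible components}\label{components}


For $\ba = (a_1,\ldots,a_r) \in \N^r$ put $d^k := a_k\beta_k$ and
$d := d^1 + \cdots + d^r$.
Let $\LL^\ba$ be the set of all $X \in \LL_d$ which have a filtration
$0 = X_0 \subseteq \cdots \subseteq X_r = X$ with
$X_k/X_{k-1} \cong M_k^{a_k}$.
These modules lie in $\CC_w$ by Theorem~\ref{birs}(i).

\begin{Prop}\label{dense}
The sets $\LL^\ba$ are pairwise disjoint, and each of them contains a dense
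open subset of an irreducible component of $\LL_d$.
\end{Prop}

\begin{proof}
Let $X \in \LL^\ba$ and $X' \in \LL^{\ba'}$, with filtrations as above.
By Lemma~\ref{layers}(i) we have $\hom(X_k,X'/X_k') = 0$, so every
homomorphism $X \to X'$ respects the filtrations.
An isomorphism therefore induces isomorphisms on all factors, and forces
$\ba = \ba'$.

Fix the graded vector space underlying
$M_1^{a_1} \oplus \cdots \oplus M_r^{a_r}$.
Let $Y \subseteq \LL_d$ consist of the module structures on it which are
block upper triangular, with the given modules $M_k^{a_k}$ as diagonal
blocks.
Nilpotency is automatic for such structures, and $Y$ contains the direct sum.
For $k < l$ the block in position $(k,l)$ contributes
\[
\sum_{i \to j \text{ in } \overline{Q}} d_i^l\,d_j^k
= 2\,d^k \cdot d^l - (d^k,d^l)
\]
unknowns, where $d^k \cdot d^l := \sum_i d_i^kd_i^l$.
The same block of the preprojective relation consists of $d^k \cdot d^l$
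equations.
By Krull's principal ideal theorem,
\[
\dim Y \ge \sum_{k<l} \bigl(d^k \cdot d^l - (d^k,d^l)\bigr).
\]

The action map $\GL_d \times Y \to \LL_d$ has image $\LL^\ba$, so this set is
constructible.
If $(g,y)$ and $(g_0,y_0)$ have the same image, then $g^{-1}g_0$ is a module
isomorphism $y_0 \to y$.
By the first paragraph it is block upper triangular, with diagonal blocks in
$\Aut_\LL(M_k^{a_k})$.
This group has dimension $a_k^2 = (d^k,d^k)/2$ by Lemma~\ref{layers}(ii).
So all fibres have dimension at most
$\sum_{k<l} d^k \cdot d^l + \sum_k (d^k,d^k)/2$, and
\[
\dim \LL^\ba \ge \dim\GL_d - \sum_{k<l}(d^k,d^l) - \frac12\sum_k (d^k,d^k)
= \dim \GL_d - \frac12 (d,d).
\]
The right hand side is $\dim \LL_d$, and the result follows.
\end{proof}


\section{The cluster algebra and its bases}


\subsection{Proof of Theorem~\ref{thmA}}
By Theorem~\ref{mult}, the monomials in $\delta_{T_1},\ldots,\delta_{T_r}$
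are the $\delta_X$ with $X \in \add(T)$.
By Section~\ref{semican} they are distinct elements of $\cS^*$.
So the $\delta_{T_k}$ are algebraically independent, and
$y_k \mapsto \delta_{T_k}$ embeds $\C(y_1,\ldots,y_r)$ into the field of
fractions of $\C[N]$.
Theorems~\ref{mult} and~\ref{birs}(iii) give
\[
\delta_{T_k}\delta_{T_k^*} =
\prod_{b_{lk}>0} \delta_{T_l}^{b_{lk}} +
\prod_{b_{lk}<0} \delta_{T_l}^{-b_{lk}},
\]
and they show that the seed of $\mu_k(T)$ is the mutation at $k$ of the seed
of $T$.
By induction, the seeds of $\cA(\CC_w,T)$ are mapped onto the pairs
$((\delta_{R_l})_l,B(R)^\circ)$ with $R$ obtained from $T$ by mutations.
As $T$-reachable modules are rigid, all assertions follow.
\qed

\subsection{Proof of Theorem~\ref{thmB}}\label{proofB}
We have
\[
\C[\delta_{M_1},\ldots,\delta_{M_r}] \subseteq \RR(\CC_w) \subseteq
\Span\{\delta_X \mid X \in \CC_w\} \subseteq \C[p_1^*,\ldots,p_r^*]
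\]
by Proposition~\ref{reach}, Theorem~\ref{mult} and Proposition~\ref{pbw},
in this order.
Since $\delta_{M_k}$ is a non-zero multiple of $p_k^*$, the outer rings
coincide.
Together with \eqref{inv} this proves (i).
The $\delta_M$ with $M \in \add(M_\ii)$ are the monomials in the
$\delta_{M_k}$, which proves (ii).

For each $\ba \in \N^r$ choose a component $Z_\ba$ as in
Proposition~\ref{dense}, and put $\rho_\ba := \rho_{Z_\ba}$.
These components are distinct, because the sets $\LL^\ba$ are disjoint.
We have $\rho_\ba = \delta_X$ for some $X \in \LL^\ba$, so
$\rho_\ba \in \RR(\CC_w)$ by (i).
By (ii), the dimension of the degree $d$ part of $\RR(\CC_w)$ is the number
of $\ba$ with $\sum_k a_k\beta_k = d$.
Hence the linearly independent elements $\rho_\ba$ form a basis of
$\RR(\CC_w)$, and no further element of $\cS^*$ lies in $\RR(\CC_w)$.
With Theorem~\ref{thmA} this proves (iii).
\qed

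The last step also shows that there was only one possible choice for
$Z_\ba$.


\section{The coordinate ring $\C[N^w]$}\label{cell}


\subsection{The cell as an open subset of $N(w)$}
Define
\[
O := \{ y \in N(w) \mid D_{\vpi_j,w^{-1}(\vpi_j)}(y) \neq 0
\text{ for } 1 \le j \le n \}.
\]

\begin{Prop}\label{open}
The projection $\pi_w$ restricts to an isomorphism $N^w \to O$.
\end{Prop}

\begin{proof}
For $g \in B_-\dot v\Nmin$, the coefficient of $u_{\vpi_j}$ in $gu_{\vpi_j}$
is non-zero exactly when $v(\vpi_j) = \vpi_j$.
This holds for all $j$ only if $v = 1$.
So by (G2) we have $O = \{ y \in N(w) \mid y\dot w^{-1} \in G_0 \}$.

By (G3), each $x \in \Nmin$ can be written uniquely as
$x = y\dot w^{-1}z\dot w$ with $y = \pi_w(x)$ and $z \in N'(w^{-1}) \cap G$.
Again by (G3), we have $x \in N^w$ if and only if
$y\dot w^{-1}z \in B_-N(w^{-1})$.
This means that
\[
y \in O \qquad\text{and}\qquad [y\dot w^{-1}]_+\,z \in N(w^{-1}).
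\]
Given $y \in O$, put $m := [y\dot w^{-1}]_+$.
The coset $mN'(w^{-1})$ meets $N(w^{-1})$ in the single point
$\pi_{w^{-1}}(m)$.
So there is exactly one solution $z = m^{-1}\pi_{w^{-1}}(m)$, and it lies in
$G$.
Thus $\pi_w$ maps $N^w$ bijectively onto $O$, with inverse
\[
y \mapsto y\,\dot w^{-1}\,m^{-1}\,\pi_{w^{-1}}(m)\,\dot w.
\]
Both maps are morphisms by (G1), (G2) and Section~\ref{unipotent}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}
By Theorem~\ref{thmB} we have $\RR(\CC_w) = \C[N]^{N'(w)}$, and this ring
restricts isomorphically onto $\C[N(w)]$.
Proposition~\ref{minors} identifies the $\delta_{V_k}$ with the stated
minors.
It also gives $\delta_{I_{r,j}} = D_{\vpi_j,w^{-1}(\vpi_j)}$, where both
sides are $1$ if $j$ does not occur in $\ii$.
So inverting the coefficients yields $\C[O]$.
An $N'(w)$-invariant function takes the same value at $x$ and at $\pi_w(x)$.
By Proposition~\ref{open}, restriction to $N^w$ therefore identifies
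$\widetilde{\RR}(\CC_w)$ with $\C[N^w]$.
\qed

\subsection{Proof of Corollary~\ref{corD}}
We use the following case of \cite[Theorem 1.2]{CBS}.
If $Z,Z'$ are components of nilpotent varieties and $\ext$ vanishes at some
point of $Z \times Z'$, then the modules isomorphic to $X \oplus X'$ with
$(X,X') \in Z \times Z'$ are dense in a component.

Let $j$ occur in $\ii$, and let $\bc_j \in \N^r$ be the characteristic vector
of $\{k \mid i_k = j\}$.
The module $P := I_{r,j}$ is rigid, and its submodules $I_{k,j}$ show that
$P \in \LL^{\bc_j}$.
For generic $X \in Z_\ba$ we have $\ext(X,P) = 0$ and
$X \oplus P \in \LL^{\ba+\bc_j}$.
So the modules isomorphic to such direct sums are dense in a component, which
is $Z_{\ba+\bc_j}$ by the uniqueness noted after Section~\ref{proofB}.
Theorem~\ref{mult} gives $\delta_P\,\rho_\ba = \rho_{\ba+\bc_j}$.

Let $\cB$ consist of the $\rho_\ba$ such that $\ba - \bc_j \notin \N^r$ for
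all these $j$.
The $\bc_j$ have disjoint supports, so each element of $\N^r$ is uniquely the
sum of such an $\ba$ and an element of $\sum_j \N\bc_j$.
This proves the first assertion.
The others follow by base change, using Theorems~\ref{thmB}(iii)
and~\ref{thmC}.
\qed


\section{Remarks}


\subsection{The initial seed}
The entries of $B(V_\ii)^\circ$ played no role in the proof.
They are described in terms of $\ii$ in \cite[Section III.4]{BIRS}.
It is also shown there that the modules $V_\ii$ for different reduced
expressions of $w$ are related by mutations, so the cluster structure depends
only on $w$.

\subsection{Results not recovered}
The longer route of \cite{GLS3} yields further results of independent
interest, such as the quasi-hereditary structure of
$\End_\LL(V_\ii)^{\rm op}$ and explicit determinantal identities for the
summands of the modules $I_J$.
They are not part of Theorems~\ref{thmA}--\ref{thmC}, and we have not
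reproved them.


\end{document}
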